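\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\cind}{c-ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\DL}{DL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\res}{res}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Bo}{\mathring{\mathbb{B}}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
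\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\mG}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hdr}[1]{\mathrm{H}^{#1}_{\mathrm{dR}}}
\newcommand{\hdrc}[1]{\mathrm{H}^{#1}_{\mathrm{dR},c}}
\newcommand{\hrig}[1]{\mathrm{H}^{#1}_{\mathrm{rig}}}
\newcommand{\hetc}[1]{\mathrm{H}^{#1}_{c}}

\title{The de Rham cohomology of the tame Lubin--Tate cover\\
through the norms of torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Junger's theorem on the supercuspidal part of the de Rham
cohomology of the first Lubin--Tate cover, in every dimension and over every $p$-adic
field. The absolute values of the torsion points define a proper map from the cover to a
space of norms. One fibre reduces to a Deligne--Lusztig variety. On each of the others,
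an explicit homotopy kills the part of the de Rham complex attached to a primitive
character. The argument needs no semistable model, no excision theorem, no Shimura
variety and no period map.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$. The $\ell$-adic cohomology of the Lubin--Tate
tower of $K$ realizes the local Langlands and Jacquet--Langlands correspondences
\cite{HT}, and the second of these is expected to remain visible in de Rham cohomology.
For curves this is known at every level \cite{CDN}. In arbitrary dimension, Junger
established it for the first cover of the Drinfeld tower \cite{JDr} and then for the
first cover of the Lubin--Tate tower \cite{JLT}, building on the $\ell$-adic work of Wang
\cite{Wa} and Yoshida \cite{Yo}. Our purpose is to give a direct proof of the theorem of
\cite{JLT}.

We need some notation to state it. Let $\varpi$ be a uniformizer of $K$, let $\F=\F_q$ be
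the residue field, and let $C$ be the completion of an algebraic closure. Fix a dimension
$d$ and put $n=d+1$. Write $G^\circ=\GL_n(\OC_K)$, and let $D$ be the central division
algebra over $K$ of invariant $1/n$. The group $G^\circ\times D^*$ acts on the first cover
$\MC^1_{LT}$. A character $\theta:\F_{q^n}^*\to C^*$ is \emph{primitive} if it does not
factor through the norm to $\F_{q^e}^*$ for any proper divisor $e$ of $n$. Such a
character gives two representations:
\begin{enumerate}
\item the cuspidal Deligne--Lusztig representation $\DL(\theta)$ of $\GL_n(\F)$, which we
inflate to $G^\circ$;
\item the representation $\rho(\theta)=\cind_{\OC_D^*\varpi^\Z}^{D^*}\theta$, where
$\theta$ is inflated to $\OC_D^*$ and is trivial on $\varpi$.
\end{enumerate}

\begin{theointro}[Junger]\label{thA}
Let $\theta$ be primitive. As representations of $G^\circ$,
\[
\Hom_{D^*}\bigl(\rho(\theta),\hdrc{i}(\MC^1_{LT,C}/\varpi^\Z)\bigr)\cong
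\begin{cases}\DL(\theta)^{d+1}&\text{if } i=d,\\ 0&\text{otherwise.}\end{cases}
\]
\end{theointro}

The proof in \cite{JLT} analyses Yoshida's generalized semistable model, which is built by
$d$ successive blow-ups. This model is embedded in a model of a Shimura variety, so that
the excision theorem of \cite{JDr} can be applied. The action of $\OC_D^*$ is then
identified by means of the equivariant automorphisms of a Deligne--Lusztig variety, an
$\ell$-adic trace formula on the cover, and the Gross--Hopkins period map. More recently,
the compactly supported de Rham cohomologies of the two towers have been shown to agree
\cite{DRC,Su,DN}. This moves the question to the Drinfeld side through the spaces at
infinite level, but the computation there \cite{JDr} also rests on the excision theorem.

Our argument takes place on the generic fibre. Let $X\subset\MC^1_{LT,C}$ be the locus
where the quasi-isogeny has height zero. Each $a\in\F^n$ gives a $\varpi$-torsion point of
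the universal formal module, hence a function $x_a$ on $X$. We consider the proper map
\[
\tau:z\longmapsto\bigl(a\mapsto|x_a(z)|\bigr)
\]
from $X$ to a space of norms on $\F^n$. The fibre over the constant norm is Yoshida's
affinoid, whose reduction is the Deligne--Lusztig variety $Y$. Any other norm singles out
a subspace of $\F^n$ of some dimension $0<k<n$. Near the fibre over such a norm, a radial
change of variables turns the equation of $X$ into $Q=1$. Here $Q$ is a polynomial which is
homogeneous of degree $q^n-1$, and also homogeneous of degree $q^k-1$ in the first $k$
variables. Thus $Q$ is invariant under a one-dimensional torus, and Cartan's formula shows
that only the forms of weight zero for this torus contribute to cohomology. A primitive
character occurs in no such form.

Lift $\F_{q^n}^*$ to a subgroup of $\OC_D^*$ and denote by $[\theta]$ the eigenspace for
this finite group. We have just explained that the cohomology of
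$(\tau_*\Omega_X^\bullet)[\theta]$ is supported at a single point. This gives the
following result, from which Theorem~\ref{thA} follows quickly.

\begin{theointro}\label{thB}
For $\theta$ primitive, the natural maps
\[
\hdrc{i}(X)[\theta]\longrightarrow\hdr{i}(X)[\theta]
\xrightarrow{\ \res\ }\hrig{i}(Y/C)[\theta]
\]
are $G^\circ$-equivariant isomorphisms. The three spaces vanish for $i\neq d$.
\end{theointro}

The vanishing for $Y$ is a theorem of Grosse-Kl\"onne \cite{GK2}. It is an input in
\cite{JLT}, whereas here it is a consequence. Junger also compares the whole cohomology of
$X$ with that of $Y$. We do not need this for Theorem~\ref{thA}, but the same two lemmas
prove it, as we show in the last section.

\begin{theointro}\label{thC}
The map $\res:\hdr{*}(X)\to\hrig{*}(Y/C)$ is a $G^\circ\times\OC_D^*$-equivariant
isomorphism.
\end{theointro}

\begin{rem}
Several ingredients come from earlier work. The equation of $X$ and the affinoid reducing
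to $Y$ are due to Yoshida \cite{Yo}; we reprove what we use. Fargues \cite{Fa} used the
valuations of torsion points to map the Lubin--Tate tower to a building. On the Drinfeld
side, the fact that primitive characters only see the vertices of the building underlies
\cite{Wa} and \cite{JDr}, and the study of cyclic covers of annuli in \cite{JDr} is the
closest antecedent of our vanishing result. It is classical that the tame roots of unity of
$D$ act diagonally in good coordinates (compare \cite{GH}), and the homotopy attached to an
Euler vector field is classical too. Obtaining concentration in the middle degree by
forgetting supports is an idea of Deligne and Lusztig \cite[\S9]{DL}, which Mieda \cite{Mi}
applied to the Lubin--Tate tower.
\end{rem}

\subsection*{Conventions}

We put $N=q^n-1$ and normalize the absolute value by $|p|=1/p$. Let $\breve K\subset C$ be
the completed maximal unramified extension of $K$. Its residue field is $\Fb$, and
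$[\,\cdot\,]:\Fb\to\OC_{\breve K}$ is the Teichm\"uller lift. Groups act on spaces on the
left, and $\gamma$ acts on forms and on cohomology by $(\gamma^{-1})^*$.

Analytic spaces are Berkovich spaces over $C$. For $r\in\R_{>0}^n$, we write $\B(r)$ and
$\Bo(r)$ for the closed and the open polydisc of polyradius $r$, with coordinates
$T_1,\dots,T_n$. The notation $r<s$ means that $r_i<s_i$ for all $i$. For a smooth Stein
space $X$, the groups $\hdr{*}(X)$ and $\hdrc{*}(X)$ are the hypercohomology of
$\Omega_X^\bullet$, without and with compact supports, on the locally compact space
underlying $X$. They agree with the groups defined in rigid geometry, because coherent
cohomology is the same in both settings \cite[\S\S1.3, 1.6]{Berk} and finite unions of
affinoids are cofinal among compact subsets.

We use two general facts about these cohomology theories.

\begin{theo}\label{stein}
Let $X$ be a smooth Stein space of pure dimension $d$.
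\begin{enumerate}
\item \cite[Satz 2.4]{Ki} Coherent sheaves on $X$ have no higher cohomology.
\item {\rm(\cite[4.11]{GK1}, \cite[\S5]{AGN})} Cup product and the canonical trace define
a pairing $\hdrc{i}(X)\times\hdr{2d-i}(X)\to C$, invariant under automorphisms of $X$,
which identifies the first space with the topological dual of the second.
\end{enumerate}
In particular $\hdr{i}(X)=0$ for $i>d$, and $\hdrc{i}(X)=0$ for $i<d$.
\end{theo}

For a variety $Y$ over $\Fb$, let $\hrig{*}(Y/C)$ be its rigid cohomology with scalars
extended to $C$.

\begin{theo}\label{mw}
Let $L$ be a finite extension of $\breve K$. Let $\AC$ be an $\OC_L$-flat quotient of the
weak completion $\OC_L[y_1,\dots,y_n]^\dagger$, with smooth special fibre $Y$. Then the de
Rham cohomology of the dagger algebra $\AC_C$ over $C$ is $\hrig{*}(Y/C)$, and
automorphisms of $\AC$ act on it through their reductions.
\end{theo}

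Over $L$ this is \cite[\S5]{MW} together with \cite[Proposition 1.10]{Be1}. For the
extension of scalars to $C$, see \cite[Corollary 5.28]{Ve}.

\section{The first cover and its group actions}

Let $\Phi$ be the one-dimensional formal $\OC_K$-module of height $n$ over $\Fb$. Its
endomorphism ring is $\OC_D$, of which we fix a uniformizer $\Pi$. An element
$b\in\OC_D^*$ acts on the Lie algebra of $\Phi$ by a scalar $\bar b$. The map
$b\mapsto\bar b$ is an isomorphism $\OC_D^*/(1+\Pi\OC_D)\cong\F_{q^n}^*$, and we use it to
inflate characters to $\OC_D^*$. Let $\mu\subset\OC_D^*$ be the group of $N$-th roots of
unity in an unramified subfield of degree $n$ of $D$. We identify $\mu$ with $\F_{q^n}^*$
by $b\mapsto\bar b$, and with $\mu_N(C)$ by $b\mapsto[\bar b]$.

Let $V=\F^n$ be the space of row vectors. A deformation of $\Phi$ is a pair $(F,\iota)$,
where $F$ is a formal $\OC_K$-module over a complete noetherian local
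$\OC_{\breve K}$-algebra with residue field $\Fb$, and $\iota:F\otimes\Fb\to\Phi$ is an
isomorphism. A level structure is an $\OC_K$-linear map $\alpha$ from $V$ to the points of
$F$ such that, in a coordinate $Z$ on $F$, the product $\prod_{a\in V}(Z-Z(\alpha(a)))$
divides $[\varpi]_F(Z)$.

\begin{theo}[{Drinfeld \cite[Propositions 4.2 and 4.3]{Dr}}]\label{drinfeld}
The pairs $(F,\iota)$ are represented by a power series ring $A_0$ in $d$ variables over
$\OC_{\breve K}$. The triples $(F,\iota,\alpha)$ are represented by a regular local ring
$(A,\mG)$ of dimension $n$, which is finite and flat over $A_0$ and \'etale after inverting
$\varpi$. Let $Z$ be a coordinate on the universal module and put $x_a=Z(\alpha(a))$. For
every basis $e_1,\dots,e_n$ of $V$, the elements $x_{e_1},\dots,x_{e_n}$ generate $\mG$.
\end{theo}

Let $X$ be the generic fibre of $\Spf A$, with scalars extended to $C$. It is a smooth
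Stein space of dimension $d$. An element $g\in G^\circ$ acts by
$(g\alpha)(a)=\alpha(ag)$, so that $g^*x_a=x_{ag}$. An element $b\in\OC_D^*$ acts by
$\iota\mapsto b\iota$. The space $\MC^1_{LT}$ is obtained by allowing $\iota$ to be a
quasi-isogeny of any height. Since $\Pi$ has height $1$ and $\varpi$ has height $n$,
\begin{equation}\label{components}
\MC^1_{LT,C}/\varpi^\Z=X\sqcup\Pi X\sqcup\dots\sqcup\Pi^dX .
\end{equation}

\begin{lem}\label{action}
For $b\in\OC_D^*$ and $a\in V$ we have $b^*x_a\in x_a([\bar b]+\mG)$. Moreover, $Z$ can be
chosen so that $\zeta^*x_a=\zeta x_a$ for all $\zeta\in\mu$ and $a\in V$.
\end{lem}

\begin{proof}
By universality, the action of $\OC_D^*$ on $\Spf A_0$ lifts to the universal module
$\Spf A_0[[Z]]$. The lifted action preserves the zero section, induces the tautological
action on $\Phi$, and makes each torsion point $\alpha(a):\Spf A\to\Spf A_0[[Z]]$
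equivariant. Hence $b^*Z$ is divisible by $Z$, with quotient congruent to $[\bar b]$ modulo
the maximal ideal of $A_0[[Z]]$. Pulling back by $\alpha(a)$ gives the first assertion.

It also follows that $Z'=N^{-1}\sum_{\zeta\in\mu}\zeta^{-1}\cdot\zeta^*Z$ is the product of
$Z$ by a unit. So $Z'$ is a coordinate, and it satisfies $\zeta^*Z'=\zeta Z'$.
\end{proof}

From now on $Z$ is chosen as in the lemma.

\section{An equation for the cover}

Let $e_1,\dots,e_n$ be any basis of $V$, and write $a=\sum a_ie_i$ for $a\in V$. Put
$R=\OC_{\breve K}[[T_1,\dots,T_n]]$. The next statement is Yoshida's equation
\cite[\S3]{Yo}, in the form that we need.

\begin{prop}\label{equation}
The functions $T_i=x_{e_i}$ identify $X$ with a hypersurface $P=1$ of the open unit
polydisc, on which $\mu$ acts by homotheties. One can take
\[
P=\varpi^{-1}U\prod_{a\neq0}f_a,\qquad U\in R^*,\qquad
f_a\in\sum_i[a_i]T_i+(T_i:a_i\neq0)^2\subset R,
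\]
where $f_a$ restricts to $x_a$ on $X$.
\end{prop}

\begin{proof}
The map $R\to A$ sending $T_i$ to $x_{e_i}$ is surjective by Theorem~\ref{drinfeld}. Since
$\alpha$ is linear, $x_a$ is a power series over $A_0$ in those $x_{e_i}$ with $a_i\neq0$.
This series has no constant term, and its linear term is $\sum[a_i]x_{e_i}$. Therefore
$x_a$ has a lift $f_a$ of the stated form.

The quotient of $[\varpi]_F(Z)$ by $\prod_a(Z-x_a)$ is a unit of $A[[Z]]$, because both
series have order $q^n$ modulo $\mG$. The coefficient of $Z$ then gives
$\varpi=u\prod_{a\neq0}x_a$ with $u\in A^*$. Lift $u$ to $U\in R^*$. The element
$\varpi-U\prod f_a$ has constant term $\varpi$, so the quotient of $R$ by it is a regular
local ring of dimension $n$. This quotient is a domain which surjects onto the
$n$-dimensional ring $A$, so it equals $A$. The assertion on $\mu$ is Lemma~\ref{action}.
\end{proof}

\section{Generalities on hypersurfaces in a polydisc}

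Let $\|\cdot\|_r$ be the Gauss norm on $\OC(\B(r))$. Let $\Omega_r^\bullet$ be the complex
of forms $\sum c_{\beta,I}T^\beta\dd T_I$ which converge on $\B(\rho r)$ for some $\rho>1$.
For $P\in\Omega_r^0$, put
\[
\Omega_r^\bullet(P)=\Omega_r^\bullet\big/
\bigl((P-1)\,\Omega_r^\bullet+\dd P\wedge\Omega_r^{\bullet-1}\bigr).
\]
This is the direct limit, as $\rho$ decreases to $1$, of the de Rham complexes of the
hypersurfaces $\{P=1\}\cap\B(\rho r)$. Open polydiscs give the same limit.

The first lemma lets us discard a small perturbation of a homogeneous equation.

\begin{lem}\label{radial}
Let $Q$ be a homogeneous polynomial of degree $N$, and let $P\in\OC(\B(s))$ satisfy
$\|P-Q\|_s<1$. Then $x\mapsto Q(x)^{-1/N}x$ is an isomorphism
\[
\{P=1\}\cap\B(s)\xrightarrow{\ \sim\ }\{Q=1\}\cap\B(s)
\]
which preserves each $|T_i|$. In particular
$\Omega_r^\bullet(P)\cong\Omega_r^\bullet(Q)$ for all $r<s$. If $\{P=1\}$ is stable under
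the homotheties in $\mu$, these isomorphisms are $\mu$-equivariant.
\end{lem}

\begin{proof}
Put $h=P-Q$ and $\varepsilon=\|h\|_s$. By Yoneda's lemma it suffices to argue with points
$x\in B^n$ such that $\|x_i\|\le s_i$, where $B$ is a commutative non-archimedean Banach
$C$-algebra. The set $E=\{t\in B:\|t-1\|\le\varepsilon\}$ is a complete multiplicative
group. As $p\nmid N$, the binomial series for $t^{1/N}$ has coefficients in $\Z_p$. It
therefore defines a $1$-Lipschitz inverse of $t\mapsto t^N$ on $E$.

If $P(x)=1$, then $Q(x)=1-h(x)$ lies in $E$. So $y=Q(x)^{-1/N}x$ is defined, and $Q(y)=1$.
Conversely, suppose that $Q(y)=1$. The preimages of $y$ are the points $ty$ with $t\in E$
and $P(ty)=1$. Since $Q(ty)=t^N$, the last condition reads
\[
t=\bigl(1-h(ty)\bigr)^{1/N}.
\]
The right side is an $\varepsilon$-Lipschitz map from $E$ to itself, so there is exactly one
solution. This proves bijectivity. The remaining assertions hold because $Q(x)^{-1/N}$ has
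absolute value $1$ and is invariant under $\mu$.
\end{proof}

For the second lemma, give $T_i$ and $\dd T_i$ a weight $w_i\in\Z$. Let $\pi_w$ be the
projector of $\Omega_r^\bullet$ which keeps the monomials $T^\beta\dd T_I$ of weight zero
and kills the others. In the \emph{degree} of a monomial, each $T_i$ and each $\dd T_i$
counts for $1$.

\begin{lem}\label{euler}
Let $Q$ be a polynomial all of whose monomials have weight zero. Then $\pi_w$ induces an
endomorphism of $\Omega_r^\bullet(Q)$ which is homotopic to the identity.
\end{lem}

\begin{proof}
Let $i_\xi$ be contraction with the vector field
$\xi=\sum w_iT_i\,\partial/\partial T_i$. Both $\dd$ and $i_\xi$ preserve weights. By
Cartan's formula, $\dd i_\xi+i_\xi\dd$ multiplies a monomial of weight $e$ by $e$. For such
a monomial $\omega$, put $H\omega=e^{-1}i_\xi\omega$ if $e\neq0$, and $H\omega=0$ if $e=0$.

If $\omega$ has degree $\delta$, the $p$-adic absolute value of $e^{-1}$ is at most the
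archimedean absolute value of $e$, which is $O(\delta)$. Hence $H$ sends forms converging
on $\B(\rho r)$ to forms converging on $\B(\rho'r)$ for all $1<\rho'<\rho$. So $H$ is an
operator on $\Omega_r^\bullet$, and
\[
\dd H+H\dd=1-\pi_w .
\]
Finally $Q-1$ and $\dd Q$ have weight zero, and $i_\xi\dd Q=0$. Thus $\pi_w$ and $H$
commute, up to sign, with multiplication by $Q-1$ and by $\dd Q$. Both therefore pass to
$\Omega_r^\bullet(Q)$.
\end{proof}

\section{The norm map and its fibres}\label{secnorm}

Let $S$ be the set of functions $\nu:V\to[0,1)$ such that
\[
\nu(0)=0,\qquad\nu(ca)=\nu(a)\ \ (c\in\F^*),\qquad
\nu(a+a')\le\max(\nu(a),\nu(a')),\qquad\prod_{a\neq0}\nu(a)=|\varpi|.
\]
It is closed in $[0,1)^V$, hence locally compact. Exactly one element $\nu_0$ of $S$ is
constant on $V\setminus\{0\}$, and its value there is $|\varpi|^{1/N}$.

We have $x_{ca}\in x_aA$ and $x_{a+a'}\in x_aA+x_{a'}A$, and $\prod_{a\neq0}x_a$ lies in
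$\varpi A^*$. So there is a continuous map
\[
\tau:X\to S,\qquad\tau(z)(a)=|x_a(z)|.
\]
It is proper, since the preimage of a compact set is closed in a polydisc
$\B(t,\dots,t)$ with $t<1$. It is invariant under $\OC_D^*$ by Lemma~\ref{action}. We put
$\KC=\tau_*\Omega_X^\bullet$, a complex of sheaves on $S$ with an action of $\mu$.

Fix $\nu\in S$. The sets $\{a:\nu(a)\le t\}$ form a flag of subspaces of $V$. Choose a basis
$e_1,\dots,e_n$ adapted to this flag, ordered so that the radii $r_i=\nu(e_i)$ satisfy
$r_1\le\dots\le r_n$. Then
\begin{equation}\label{adapted}
\nu(a)=\max\{r_i:a_i\neq0\}\qquad(a\neq0).
\end{equation}
We use the embedding of Proposition~\ref{equation} attached to this basis, and we set
\begin{equation}\label{defQ}
l_a=\sum_{i:\ r_i=\nu(a)}[a_i]T_i,\qquad Q=\varpi^{-1}U(0)\prod_{a\neq0}l_a .
\end{equation}

\begin{prop}\label{fibre}
With this notation:
\begin{enumerate}
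\item $\tau^{-1}(\nu)=X\cap\B(r)$, and $\|P-Q\|_s<1$ for some $s$ with
$r<s<(1,\dots,1)$;
\item the stalk of $\mathrm R^j\tau_*\Omega_X^i$ at $\nu$ vanishes for $j>0$, and there are
$\mu$-equivariant isomorphisms $\KC_\nu\cong\Omega_r^\bullet(P)\cong\Omega_r^\bullet(Q)$.
\end{enumerate}
\end{prop}

\begin{proof}
1. We have $\|l_a\|_r=\nu(a)$. By \eqref{adapted}, the linear terms of $f_a-l_a$ have norm
less than $\nu(a)$, and its other terms have norm at most $\nu(a)^2$. Hence
$\|f_a-l_a\|_r<\nu(a)$. Also $\|U-U(0)\|_r\le r_n<1$. Multiplying these estimates gives
\[
\|P-Q\|_r<|\varpi|^{-1}\prod_{a\neq0}\nu(a)=1 .
\]
The Gauss norm is continuous in the polyradius, so the inequality persists for some $s>r$.

Clearly $\tau^{-1}(\nu)\subset\B(r)$. Conversely, if $z\in X\cap\B(r)$, then
$|x_a(z)|\le\|f_a\|_r=\nu(a)$ for all $a\neq0$. Both sides have product $|\varpi|$, so all
these inequalities are equalities.

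2. As $\tau$ is proper, the stalk of $\mathrm R^j\tau_*\Omega_X^i$ is the direct limit of
the groups $\mathrm H^j(W,\Omega_X^i)$ over the open neighbourhoods $W$ of the fibre. By 1
and compactness, the Stein spaces $X\cap\Bo(\rho r)$ with $\rho>1$ are cofinal among these
neighbourhoods. Theorem~\ref{stein} gives the vanishing and the isomorphism
$\KC_\nu\cong\Omega_r^\bullet(P)$. The second isomorphism is Lemma~\ref{radial}.
\end{proof}

If $\mu$ acts on a $C$-vector space, a sheaf or a complex $M$, we write $M[\theta]$ for the
$\theta$-eigenspace. It is a direct summand, and its formation commutes with cohomology.

\begin{prop}\label{vanishing}
If $\theta$ is primitive and $\nu\neq\nu_0$, the complex $\KC_\nu[\theta]$ is acyclic.
\end{prop}

\begin{proof}
As $\nu\neq\nu_0$, there is an index $0<k<n$ with $r_k<r_{k+1}$. Put $m=q^k-1$. For the $m$
nonzero vectors $a$ in $\langle e_1,\dots,e_k\rangle$, the form $l_a$ involves only
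$T_1,\dots,T_k$. For the other $N-m$ vectors it involves only $T_{k+1},\dots,T_n$. Take
\[
w_1=\dots=w_k=N-m,\qquad w_{k+1}=\dots=w_n=-m .
\]
Every monomial of $Q$ then has weight zero. By Lemma~\ref{euler}, $\pi_w$ induces the
identity on the cohomology of $\Omega_r^\bullet(Q)\cong\KC_\nu$. It is therefore enough to
show that $\pi_w$ kills $\Omega_r^\bullet[\theta]$.

A monomial of degree $\delta$ is an eigenvector of $\mu$ for the character
$\zeta\mapsto\zeta^{-\delta}$, and its weight is congruent to $-m\delta$ modulo $N$. If a
monomial of $\Omega_r^\bullet[\theta]$ had weight zero, we would thus have $\theta^m=1$.
The order of $\theta$ would divide $\gcd(q^k-1,q^n-1)=q^e-1$, where $e=\gcd(k,n)<n$. But
the $(q^e-1)$-th powers in $\F_{q^n}^*$ form the kernel of the norm to $\F_{q^e}^*$, so
$\theta$ would not be primitive.
\end{proof}

\section{The central fibre and the Deligne--Lusztig variety}

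Let $Y$ be the affine variety over $\Fb$ of column vectors $y$ such that
\[
\prod_{a\in V\setminus\{0\}}(a_1y_1+\dots+a_ny_n)=1 .
\]
It is smooth by Euler's identity, as $p\nmid N$. The group $\GL_n(\F)$ acts on it linearly,
and $\F_{q^n}^*$ acts by homotheties. This is the Deligne--Lusztig variety of a Coxeter
element \cite[2.2]{DL}. Any other nonzero constant on the right side gives an equivariantly
isomorphic variety. Fix a prime $\ell\neq p$ and an isomorphism $\Ql\cong C$.

\begin{theo}\label{dl}
\begin{enumerate}
\item For $\theta$ primitive, $\hetc{i}(Y,\Ql)[\theta]$ vanishes for $i\neq d$. The
representation $\DL(\theta):=\hetc{d}(Y,\Ql)[\theta]$ is irreducible and cuspidal, and
$\DL(\theta^q)\cong\DL(\theta)$.
\item As virtual representations of $\GL_n(\F)\times\F_{q^n}^*$,
\[
\sum_i(-1)^i\,\hrig{i}(Y/C)=\sum_i(-1)^i\,\hetc{i}(Y,\Ql).
\]
\end{enumerate}
\end{theo}

\begin{proof}
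The first part is \cite[6.8, 8.3 and 9.9]{DL}. For rigid cohomology with compact supports,
the second part is \cite[3.1]{GK2}; it comes from the Lefschetz formula for Frobenius in the
two theories. By Poincar\'e duality \cite[Th\'eor\`eme 2.4]{Be2}, removing the supports
replaces the virtual representation by its dual. This changes nothing, because its
character takes integer values \cite[3.3]{DL}.
\end{proof}

Let $G^\circ\times\OC_D^*$ act on $Y$ through its quotient $\GL_n(\F)\times\F_{q^n}^*$. The
fibre $\tau^{-1}(\nu_0)$ is stable under $G^\circ\times\OC_D^*$, so this group also acts on
the stalk $\KC_{\nu_0}$.

\begin{prop}\label{central}
There is a $G^\circ\times\OC_D^*$-equivariant isomorphism
$\mathrm H^*(\KC_{\nu_0})\cong\hrig{*}(Y/C)$.
\end{prop}

\begin{proof}
We use the canonical basis of $V$. Choose $\lambda\in C$ with $\lambda^N=\varpi/U(0)$, and
put $L=\breve K(\lambda)$ and $T_i=\lambda y_i$. By Proposition~\ref{equation}, the series
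$P(\lambda y)$ lies in $\OC_L[y]^\dagger$ and reduces to $\prod_{a\neq0}\sum_ia_iy_i$. So
\[
\AC=\OC_L[y]^\dagger/(P(\lambda y)-1)
\]
is flat over $\OC_L$ with special fibre $Y$. By Proposition~\ref{fibre}, $\KC_{\nu_0}$ is
the de Rham complex of $\AC_C$.

Let $\gamma\in G^\circ\times\OC_D^*$, and write $\gamma^*x_{e_i}=\sum_jc_{ij}x_{e_j}$ with
$c_{ij}\in A$. The ring $A$ maps to $\AC$, and $\mG$ maps into $\lambda\AC$. Hence
$\gamma^*y_i=\sum_jc_{ij}y_j$ lies in $\AC$. It follows that $\gamma$ preserves $\AC$ and
acts on $Y$ by the matrix $(c_{ij})$ modulo $\mG$, which can be read off in $\mG/\mG^2$.
For $g\in G^\circ$ this matrix is the reduction of $g$, since $g^*x_{e_i}=x_{e_ig}$. For
$b\in\OC_D^*$ it is the scalar $\bar b$, by Lemma~\ref{action}. We conclude by
Theorem~\ref{mw}.
\end{proof}

\begin{rem}
In \cite{JLT}, the isomorphism $\OC_D^*/(1+\Pi\OC_D)\cong\F_{q^n}^*$ is normalized by
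requiring that $\OC_D^*$ act on $Y$ through the corresponding homotheties. The proof above
shows that this isomorphism is $b\mapsto\bar b$.
\end{rem}

\section{The primitive part of the de Rham cohomology}

The map $\tau$ is proper, and the sheaves $\Omega_X^i$ have no higher direct images by
Proposition~\ref{fibre}. Therefore
\begin{equation}\label{leray}
\hdr{*}(X)=\mathbb H^*(S,\KC),\qquad\hdrc{*}(X)=\mathbb H_c^*(S,\KC).
\end{equation}
Passing to the stalk at $\nu_0$ and applying Proposition~\ref{central} defines a
$G^\circ\times\OC_D^*$-equivariant map
\[
\res:\hdr{*}(X)\to\hrig{*}(Y/C).
\]

\begin{proof}[Proof of Theorem~\ref{thB}]
By Proposition~\ref{vanishing}, the natural map from $\KC[\theta]$ to the skyscraper
complex at $\nu_0$ with value $\KC_{\nu_0}[\theta]$ is a quasi-isomorphism. The
hypercohomology of a skyscraper complex, with or without compact supports, is the
cohomology of its stalk. By \eqref{leray}, both maps of the theorem are isomorphisms. By
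Theorem~\ref{stein}, the first of the three spaces vanishes for $i<d$ and the second
vanishes for $i>d$.
\end{proof}

\begin{coro}\label{onecomponent}
For $\theta$ primitive, the $G^\circ$-representation $\Hom_{\OC_D^*}(\theta,\hdrc{i}(X))$
is isomorphic to $\DL(\theta)$ if $i=d$, and is zero otherwise.
\end{coro}

\begin{proof}
Take $\theta$-parts in the second assertion of Theorem~\ref{dl}. By the first assertion and
Theorem~\ref{thB}, only the terms of degree $d$ remain. So $\hdrc{i}(X)[\theta]$ is
$\DL(\theta)$ for $i=d$ and zero otherwise. Since $\OC_D^*=\mu\cdot(1+\Pi\OC_D)$, it remains
to show that each $b\in1+\Pi\OC_D$ fixes each $v\in\hdrc{d}(X)[\theta]$.

Let $M\subset\hdr{d}(X)$ be the kernel of $\res$. It is stable under $\mu$, and
$M[\theta^{-1}]=0$ by Theorem~\ref{thB} applied to $\theta^{-1}$. As the Poincar\'e pairing
is $\mu$-invariant, $v$ is orthogonal to $M$. Now $b$ acts trivially on $Y$, so
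$b^{-1}v'-v'$ lies in $M$ for every $v'\in\hdr{d}(X)$. Hence
\[
\langle bv-v,v'\rangle=\langle v,b^{-1}v'-v'\rangle=0
\]
for every $v'$, and $bv=v$ by Theorem~\ref{stein}.
\end{proof}

\section{Realization of the Jacquet--Langlands correspondence}

\begin{proof}[Proof of Theorem~\ref{thA}]
The element $\varpi$ acts trivially on $\MC^1_{LT,C}/\varpi^\Z$, and
$G^\circ\times\OC_D^*$ preserves each piece of \eqref{components}. Frobenius reciprocity
gives
\[
\Hom_{D^*}\bigl(\rho(\theta),\hdrc{i}(\MC^1_{LT,C}/\varpi^\Z)\bigr)
=\bigoplus_{h=0}^d\Hom_{\OC_D^*}\bigl(\theta,\hdrc{i}(\Pi^hX)\bigr).
\]
Translation by $\Pi^h$ commutes with $G^\circ$. It identifies the summand of index $h$ with
$\Hom_{\OC_D^*}(\theta_h,\hdrc{i}(X))$, where $\theta_h(b)=\theta(\Pi^hb\Pi^{-h})$.
Conjugation by $\Pi^h$ induces an $\F$-automorphism of $\F_{q^n}$, so
$\theta_h=\theta^{q^j}$ for some $j$. This character is primitive, and
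$\DL(\theta_h)\cong\DL(\theta)$ by Theorem~\ref{dl}. By Corollary~\ref{onecomponent}, each
of the $d+1$ summands is $\DL(\theta)$ if $i=d$ and is zero otherwise.
\end{proof}

\section{Complement: the whole de Rham cohomology}

The proof of Theorem~\ref{thA} is complete. For a general character the stalks of $\KC$
away from $\nu_0$ need not be acyclic. We show instead that their cohomology is constant
along the rays issuing from $\nu_0$.

\begin{proof}[Proof of Theorem~\ref{thC}]
Put $\kappa=-N^{-1}\log|\varpi|$. The map $\nu\mapsto v=\log(\nu/\nu_0)$ identifies $S$
with $\{v\in\Sigma:\max v<\kappa\}$, where $\Sigma\subset\R^{V\setminus\{0\}}$ is a closed
cone contained in the hyperplane $\sum_av(a)=0$. Composing with
$v\mapsto v/(\kappa-\max v)$ gives a homeomorphism $S\cong\Sigma$. It sends $\nu_0$ to the
origin, and it sends the paths $\nu_t=\nu_0^{1-t}\nu^t$, for $\nu\neq\nu_0$ and those $t>0$
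with $\nu_t\in S$, onto the open rays.

Consider a bounded complex on a finite-dimensional real vector space whose cohomology
sheaves are locally constant on every open ray. Its hypercohomology is the cohomology of
its stalk at the origin \cite[Proposition 3.7.5]{KS}. We apply this to the extension of
$\KC$ by zero. By \eqref{leray}, it suffices to fix $\nu\neq\nu_0$ and to show that the
cohomology sheaves of $\KC$ are constant along $t\mapsto\nu_t$ for $t$ near $1$.

The norms $\nu_t$ all define the same flag. We may thus use the same basis, the same $P$
and the same $Q$ for all of them, and only the polyradius $r(t)$ varies. Take $s>r(1)$ as
in Proposition~\ref{fibre}, and an open interval $J\ni1$ on which $r(t)<s$. The single
isomorphism of Lemma~\ref{radial} over $\B(s)$ identifies $\KC_{\nu_t}$ with
$\Omega_{r(t)}^\bullet(Q)$ for every $t\in J$.

Group the variables into blocks according to their radius, and let $\rho_j(t)$ be the
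radius of the block $j$. By \eqref{defQ}, $Q$ is homogeneous in this block, of degree
$m_j=\#\{a:\nu_t(a)=\rho_j(t)\}$. Call a monomial of degree $\delta$ \emph{balanced} if it
has degree $\delta m_j/N$ in the block $j$ for every $j$. We have
$\prod_j\rho_j(t)^{m_j}=|\varpi|$. So if $T_i$ and $\dd T_i$ are given the norm $r_i(t)$, a
balanced monomial of degree $\delta$ has norm $|\varpi|^{\delta/N}$, whatever $t$ is. The
subcomplex $\mathcal B^\bullet\subset\Omega_{r(t)}^\bullet$ of series of balanced monomials
is therefore independent of $t$, and so is
\[
\overline{\mathcal B}^\bullet=\mathcal B^\bullet\big/
\bigl((Q-1)\mathcal B^\bullet+\dd Q\wedge\mathcal B^{\bullet-1}\bigr).
\]

For each $j$, apply Lemma~\ref{euler} with weight $N-m_j$ on the block $j$ and weight
$-m_j$ on the other variables. The resulting projectors of $\Omega_{r(t)}^\bullet(Q)$
commute, and each is homotopic to the identity. Their product has image
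$\overline{\mathcal B}^\bullet$. Hence
$\overline{\mathcal B}^\bullet\to\Omega_{r(t)}^\bullet(Q)$ is a quasi-isomorphism.

An element of $\mathcal B^\bullet$ converges on a neighbourhood of every $\B(r(t))$, so it
defines a section of $\KC$ along the whole path $(\nu_t)_{t\in J}$. We obtain a morphism
from the constant complex $\overline{\mathcal B}^\bullet$ on $J$ to the restriction of
$\KC$, and it is a quasi-isomorphism on every stalk. This is the required constancy.
\end{proof}

\end{document}
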